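# Smoothness is automatic: canonical groupoid models for separable pseudo-Cartan inclusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exel and Pitts showed that a separable inclusion of C\*-algebras comes from the essential C\*-algebra of a topologically free twisted étale groupoid if and only if it is light and smooth. Their groupoid depends on a chosen semigroup of smooth normalizers. We prove that smoothness is automatic, so the inclusions with such a model are exactly the separable non-degenerate pseudo-Cartan inclusions. We also prove that the maximal choices of semigroup are unitarily conjugate. This gives a canonical twisted groupoid, which is a complete invariant. Two examples show that separability cannot be omitted. Together these results settle the three questions of Exel and Pitts about smoothness.

## 1. Introduction

### Terminology

An *inclusion* $(A,B)$ is a C\*-algebra $B$ with an abelian C\*-subalgebra $A=C_0(X)$ that contains an approximate unit for $B$. It is *regular* if the set of normalizers
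$$\mathcal N=\{n\in B: nAn^*\cup n^*An\subseteq A\}$$
has dense span. A subalgebra *detects ideals* if it has nonzero intersection with every nonzero closed ideal.

The following notions are from [EP]. Let $\varphi_x$ be evaluation at $x\in X$. For $b\in B$, let $F_b$ be the set of $x$ such that all state extensions of $\varphi_x$ to $B$ agree on $b$. Put $F=\bigcap_bF_b$, and for $x\in F$ let $\psi_x$ be the unique extension.

- An element $b$ is *smooth* if $F_b$ has dense interior.
- A \*-semigroup $N\subseteq\mathcal N$ is *smooth* if all its elements are smooth. It is *generating* if $NA$ has dense span in $B$.
- A regular inclusion is *smooth* if it has a smooth generating \*-semigroup. It is *topologically free* if $F$ is dense.
- A regular inclusion is *light* if $\psi_x(b^*b)=0$ for all $x\in F$ implies $b=0$. Equivalently, it is topologically free and $A$ detects ideals in $B$ [EP, 12.7].

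A regular inclusion is *pseudo-Cartan* [P2] if $D=A'\cap B$ is abelian, $A$ detects ideals in $D$, and $D$ detects ideals in $B$.

Groupoids are étale with locally compact Hausdorff unit space, but they need not be Hausdorff. A groupoid $G$ is *topologically free* if its set of non-unit isotropy arrows has empty interior. For second countable $G$ this agrees with the definition in [EP], by [EP, 17.8]. A *model* of $(A,B)$ is a topologically free groupoid $G$ with a Fell line bundle $\mathcal L$ such that
$$(A,B)\cong\big(C_0(G^{(0)}),\,C^*_{\rm ess}(G,\mathcal L)\big).$$
The essential algebra is that of Kwaśniewski and Meyer [KM1]; see (F4) below.

### Previous results

Kumjian [Ku] and Renault [Re] constructed Hausdorff models for C\*-diagonals and Cartan pairs. Raad [Ra] and Kwaśniewski–Meyer [KM2] removed separability. Bice, Clark, Lin and McCormick [BCLM] treat general Hausdorff groupoids, given a suitable semigroup and a conditional expectation. Without a conditional expectation, the best results I know are the following.

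1. Exel and Pitts [EP, 22.4–22.5] prove that a separable inclusion has a second countable model if and only if it is *weak Cartan*, meaning light **and smooth**. The model depends on a choice of semigroup, and different choices give non-isomorphic groupoids [EP, §26].
2. Taylor [T] proves that a regular **maximal abelian** subalgebra that detects ideals has an effective model, unique among effective models. Separability is not needed.
3. Pitts [P1, P2] proves that a regular inclusion is pseudo-Cartan if and only if it has a unique pseudo-expectation which is faithful, if and only if it has a Cartan envelope. This class contains the previous two. His groupoid describes the envelope, into which $B$ only **embeds**.

### New results

**Theorem A.** *For an inclusion $(A,B)$ with $B$ separable, the following are equivalent:*

1. *it has a second countable model;*
2. *it is light;*
3. *it is pseudo-Cartan.*

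So smoothness can be deleted from the main theorem of [EP], and all of Pitts's class has models in the separable non-degenerate case. This rests on the next theorem, which does not assume detection of ideals.

**Theorem B.** *Let $(A,B)$ be a topologically free regular inclusion with $B$ separable.*

*(a) The inclusion is smooth.*

*(b) Every smooth generating \*-semigroup $N$ is contained in a largest smooth \*-semigroup $\widehat N$, and $\widehat N$ is norm dense in $\mathcal N$.*

*(c) For any two smooth generating \*-semigroups $N,N'$ and any $\varepsilon>0$, there is a unitary $u\in1+(A'\cap B)$ with $\|u-1\|<\varepsilon$ and $u\widehat Nu^*=\widehat{N'}$.*

*Parts (a) and (b) also hold when only $A$ is separable, provided that $B$ is commutative, or $B$ has density at most $\aleph_1$, or the continuum hypothesis holds.*

**Corollary C.** *For the inclusions of Theorem A, the twisted Weyl groupoid of $\widehat N$ is a model, and up to isomorphism it does not depend on $N$. Two such inclusions are isomorphic if and only if these twisted groupoids are isomorphic.*

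This canonical groupoid need not be second countable. Every groupoid produced by [EP, 22.4] is isomorphic to an open subgroupoid of it. When $A$ is maximal abelian, it is the groupoid of Renault and Taylor.

**Theorem D.** *There are unital light inclusions that are not smooth, and hence have no model, of each of the following kinds:*

*(a) $B$ is commutative and is generated by $A$ and one self-adjoint element;*

*(b) $B$ has density $\aleph_1$ and is the closed span of its smooth normalizers.*

Questions 28.3–28.5 of [EP] ask whether a regular inclusion must be smooth under each of these hypotheses:

- the smooth normalizers have dense span;
- $B$ is unital and commutative, and $A$ detects ideals;
- there is a unique pseudo-expectation, it is faithful, and the normalizing partial isometries have dense span.

All three answers are **yes for separable $B$ and no in general** (§7).

The main difficulty in Theorem B is that products of smooth normalizers need not be smooth. We first choose normalizers that satisfy no relations but generate a dense part of the dynamics (§4). This step is inspired by the generic hyperfiniteness theorem of Sullivan, Weiss and Wright [SWW]. We then perturb every other normalizer so that it matches products of the chosen ones on a dense open set. The perturbation is built like the Cantor function (§3).

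## 2. Germs of normalizers

In §§2–5, $(A,B)$ is regular and $D=A'\cap B$. For open $U\subseteq X$, let $D_U$ be the closed ideal of $D$ generated by $C_0(U)$. We use the following known facts.

**(F1)** [EP, 4.4, 4.7, 6.1] For $n\in\mathcal N$ we have $n^*n,nn^*\in A$. There is a homeomorphism $\beta_n$ from $\operatorname{dom}n=\{n^*n\ne0\}$ onto $\operatorname{ran}n=\{nn^*\neq0\}$ such that $an=n(a\circ\beta_n)$ for $a\in C_0(\operatorname{ran}n)$. The map $n\mapsto\beta_n$ preserves products and sends adjoints to inverses. Also, $\beta_n$ is an identity map if and only if $n\in D$. We write $\operatorname{Fix}n$ for the fixed set of $\beta_n$.

**(F2)** [EP, 7.3, 8.4, 8.7] A state $\psi$ extending $\varphi_x$ satisfies $\psi(ab)=a(x)\psi(b)=\psi(ba)$ for $a\in A$ and $b\in B$. It vanishes on $n\in\mathcal N$ if $x\notin\operatorname{Fix}n$. The common value $\varepsilon_b(x)$ of the extensions on $b$ is a continuous function of $x\in F_b$.

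**(F3)** [EP, §20, 21.13] For $x\in\operatorname{dom}n\cap\operatorname{dom}m$, put $[n,x]=[m,x]$ if $na=ma'$ for some $a,a'\in A$ that do not vanish at $x$. These germs form an étale groupoid $\mathcal G$ with unit space $X$ and product $[m,\beta_n(x)][n,x]=[mn,x]$. The sets
$$\Omega(n)=\{[n,x]:x\in\operatorname{dom}n\}$$
form a basis of open bisections. For a generating \*-semigroup $N$, the *Weyl groupoid* $G_N=\bigcup_{n\in N}\Omega(n)$ contains $X$ and carries a Fell line bundle $\mathcal L_N$, constructed naturally from $(A,B,N)$. There is a surjective \*-homomorphism $C^*(G_N,\mathcal L_N)\to B$ that is the identity on $A$. We use this surjection only when $A\subseteq N$.

**(F4)** [KM1, §§5, 7] If $G$ is topologically free, then $C^*(G,\mathcal L)$ has a largest ideal $J$ with $J\cap C_0(G^{(0)})=0$, and $C^*_{\rm ess}(G,\mathcal L)=C^*(G,\mathcal L)/J$. For second countable $G$ this is the essential algebra of [EP].

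Let $H$ be the groupoid of ordinary germs of the maps $\beta_n$. It is effective, meaning that the interior of its isotropy is $X$. Sending $[n,x]$ to the germ of $\beta_n$ at $x$ gives a continuous open surjective homomorphism $p:\mathcal G\to H$. Its kernel
$$K=p^{-1}(X)=\{[n,x]:x\in\operatorname{int}\operatorname{Fix}n\}$$
is the interior of the isotropy of $\mathcal G$. By (F1), $na\in D$ for $a\in C_0(\operatorname{int}\operatorname{Fix}n)$. So $K$ consists of the germs of normalizers in $D$.

From now on, *subgroupoid* means an open subgroupoid containing $X$. A subgroupoid $G\subseteq\mathcal G$ is topologically free exactly when $G\cap K\subseteq\overline X$. Define
$$\widehat G=\operatorname{int}\overline G,\qquad \mathcal N(G)=\{n\in\mathcal N:\Omega(n)\subseteq G\}.$$
Then $\mathcal N(G)$ is a \*-semigroup containing $A$, and its germs make up $G$.

The first lemma removes the lightness hypothesis from [EP, 22.2].

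**Lemma 2.1.** *A normalizer $n$ is smooth if and only if $\Omega(n)\cap K\subseteq\overline X$. Consequently, $G_N$ is topologically free if $N$ is smooth and generating, and $\mathcal N(G)$ is smooth if $G$ is topologically free.*

*Proof.* Let $T$ be the open set of $x\in\operatorname{dom}n$ for which $[n,x]$ is a unit. Equivalently, $na\in A$ for some $a\in A$ with $a(x)\ne0$. We must show that $n$ is smooth if and only if $T$ is dense in $\operatorname{int}\operatorname{Fix}n$.

By (F2), $X\setminus F_n\subseteq\operatorname{Fix}n\setminus T$. The set $\operatorname{Fix}n$ is closed in the open set $\operatorname{dom}n$, so $\operatorname{Fix}n\setminus\operatorname{int}\operatorname{Fix}n$ is nowhere dense. If $T$ is dense in $\operatorname{int}\operatorname{Fix}n$, it follows that $X\setminus F_n$ is nowhere dense, so $n$ is smooth.

Conversely, let $n$ be smooth. Then $O=\operatorname{int}F_n\cap\operatorname{int}\operatorname{Fix}n$ is dense in $\operatorname{int}\operatorname{Fix}n$. Take $a\in C_c(O)$. By (F2), $g=\varepsilon_na$ belongs to $A$, and every state extending any $\varphi_x$ vanishes on $na-g\in D$. Every pure state of $D$ restricts to some $\varphi_x$, because $A$ is central and non-degenerate in $D$. It also extends to a state of $B$. Hence $na=g$, and so $O\subseteq T$. ∎

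**Lemma 2.2.** *Let $G\subseteq\mathcal G$ be a subgroupoid.*

*(a) $\widehat G$ is a subgroupoid, and it is topologically free if $G$ is.*

*(b) If $G'\supseteq G$ is a topologically free subgroupoid with $p(G')\subseteq\overline{p(G)}$, then $\widehat{G'}=\widehat G$.*

*Proof.* (a) Clearly $\widehat G$ is closed under inverses. Let $S,T\subseteq\widehat G$ be open bisections with $s(S)=r(T)$. The factor maps $ST\to S$ and $ST\to T$ are homeomorphisms. The preimages of $G\cap S$ and $G\cap T$ are dense and open in $ST$, and their intersection lies in $G$. Thus $ST\subseteq\widehat G$, so $\widehat G$ is a subgroupoid. Since $K$ is open, $\widehat G\cap K\subseteq\overline{G\cap K}$. This gives the second assertion.

(b) Let $O\subseteq G'$ be nonempty and open. Then $p(O)$ meets $p(G)$, so there are nonempty open bisections $S\subseteq O$ and $T\subseteq G$ with $p(S)=p(T)$. The nonempty open set $T^{-1}S\subseteq G'\cap K$ meets $X$. Hence $S$ meets $T$. So $G$ is dense in $G'$. ∎

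**Lemma 2.3.** *If $N$ is generating, then $p(G_N)$ is dense in $H$.*

*Proof.* Suppose not. Then there are $n\in\mathcal N$ and a nonempty open $O\subseteq\operatorname{dom}n$ such that no $\beta_m$ with $m\in N$ agrees with $\beta_n$ on a nonempty open subset of $O$. We may assume $n^*n>\delta^2$ on $O$ for some $\delta>0$. Choose a finite sum $b=\sum m_ia_i$, with $m_i\in N$ and $a_i\in A$, such that $\|n-b\|<\delta$.

For each $i$ in turn, if $O$ meets $\operatorname{dom}m_i$, shrink $O$ around a point where $\beta_{m_i}\ne\beta_n$. In this way we arrange that
$$\beta_{m_i}(O\cap\operatorname{dom}m_i)\cap\beta_n(O)=\emptyset\quad\text{for all }i.$$
Take $x\in O$ and norm-one functions $f\in C_0(O)$ and $g\in C_0(\beta_n(O))$ with $f(x)=g(\beta_n(x))=1$. Then $gbf=0$ and $\|gnf\|>\delta$, a contradiction. ∎

## 3. Prescribing germs with unitaries near 1

**In §§3–5, $X$ is second countable and $F$ is dense.**

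For a unitary $u\in1+D\subseteq M(B)$, put $u_x=[ua,x]\in K$, where $a\in A$ and $a(x)\neq0$. Then $x\mapsto u_x$ is continuous, $(uv)_x=u_xv_x$, and $[nu,x]=[n,x]u_x$. Since $\mathcal G$ is étale, two continuous sections of the source map agree on an open set.

**Lemma 3.1.** *Let $x\in F$, let $\gamma\in K$ have source $x$, let $O$ be an open neighbourhood of $x$, and let $\delta>0$. There is a unitary $v\in1+D_O$ with $\|v-1\|<\delta$ and $v_x=\gamma$.*

*Proof.* The states of $D/D_{X\setminus\{x\}}$ are the states of $D$ that extend $\varphi_x$. They all extend to $B$, so there is exactly one. Thus this quotient is $\mathbb C$, and the quotient map is $\psi_x|_D$.

Write $\gamma=[c,x]$ with $c\in\mathcal N\cap D$. After multiplying $c$ by an element of $A$, we may assume that $c^*c=1$ near $x$ and $\psi_x(c)=1$. Take $e\in A$ equal to $1$ near $x$. Then
$$c-e\in D_{X\setminus\{x\}}=\overline{\textstyle\bigcup_PD_{X\setminus P}},$$
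where $P$ ranges over the compact neighbourhoods of $x$.

So for small enough $P\subseteq O$, the image of $e$ is the unit of $D/D_{X\setminus P}$, and the image of $c$ is an isometry as close to that unit as we wish. It is therefore a unitary $\exp(i\bar h)$, with $\bar h$ self-adjoint and $\|\bar h\|<\delta$.

Lift $\bar h$ to a self-adjoint $h\in D$ with $\|h\|<\delta$. Choose $f\in C_c(O)$ with $0\le f\le1$ and $f=1$ on $P$, and put $v=\exp(ifh)$. Then $v\in1+D_O$ and $\|v-1\|<\delta$. Moreover $ve-c\in D_{X\setminus P}$, so $va=ca$ for all $a\in C_0(\operatorname{int}P)$. Hence $v_x=\gamma$. ∎

**Lemma 3.2.** *Let $U\subseteq X$ be open, let $\kappa:U\to K$ be a continuous section of the source map, and let $\varepsilon>0$. There is a unitary $u\in1+D_U$ with $\|u-1\|<\varepsilon$ such that $u_x=\kappa(x)$ on a dense open subset of $U$.*

*Proof.* We may assume $U\neq\emptyset$. Let $O_1,O_2,\dots$ be a basis of nonempty open subsets of $U$. Starting with $u^{(0)}=1$ and $U_0=\emptyset$, we construct unitaries $u^{(k)}=u^{(k-1)}v_k$ and increasing open sets $U_k\subseteq U$. They will satisfy $U_k\cap O_k\ne\emptyset$, and $u^{(k)}_x=\kappa(x)$ for $x\in U_k$.

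If $O_k$ meets $U_{k-1}$, put $v_k=1$ and $U_k=U_{k-1}$. Otherwise, choose $x\in O_k\cap F$. Lemma 3.1 gives a unitary $v_k\in1+D_{O_k}$ with
$$\|v_k-1\|<2^{-k}\varepsilon,\qquad (v_k)_x=(u^{(k-1)}_x)^{-1}\kappa(x).$$
The germs of $u^{(k)}$ then agree with $\kappa$ on an open neighbourhood of $x$. Add this neighbourhood to $U_{k-1}$ to obtain $U_k$. In both cases $v_ka=a$ for $a\in C_0(U_{k-1})$, so the germs over $U_{k-1}$ do not change.

The sequence $u^{(k)}$ converges in norm to a unitary $u\in1+D_U$ with $\|u-1\|<\varepsilon$. We have $ua=u^{(k)}a$ for $a\in C_0(U_k)$. So $u_x=\kappa(x)$ on the dense open set $\bigcup_kU_k$. ∎

**Proposition 3.3.** *If $G\subseteq\mathcal G$ is a subgroupoid and $p(G)$ is dense in $H$, then $\mathcal N(\widehat G)$ is norm dense in $\mathcal N$.*

*Proof.* Fix $n\in\mathcal N$. Choose a maximal disjoint family of nonempty open sets $U_i\subseteq\operatorname{dom}n$ that admit continuous sections $\sigma_i:U_i\to G$ with $p(\sigma_i(x))=p([n,x])$. Their union $U$ is dense in $\operatorname{dom}n$, because $p(G)$ is dense.

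Apply Lemma 3.2 to the section given on $U_i$ by $\kappa(x)=[n,x]^{-1}\sigma_i(x)$. We obtain $u$ arbitrarily close to $1$ such that $[nu,x]\in G$ for a dense set of $x$ in $\operatorname{dom}(nu)=\operatorname{dom}n$. The open set $\Omega(nu)$ therefore lies in $\overline G$, and hence in $\widehat G$. ∎

## 4. Existence of lifts

A *lift* of a subgroupoid $H_0\subseteq H$ is a topologically free subgroupoid $G\subseteq\mathcal G$ with $\overline{p(G)}=\overline{H_0}$. By Lemma 2.2(a) and continuity of $p$, if $G$ is a lift then so is $\widehat G$.

**Lemma 4.1.** *Let $H_0\subseteq H$ be a second countable subgroupoid. Let $\mathcal B$ be a family of open bisections of $H_0$ such that every nonempty open subset of $H_0$ contains a nonempty member of $\mathcal B$. There are $S_1,S_2,\ldots\in\mathcal B\cup\{\emptyset\}$, with sources $V_k$ and ranges $W_k$, such that:*

- *(T1) the $V_k$ are pairwise disjoint, and $W_k\cap V_j=\emptyset$ for $j\le k$;*
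- *(T2) for $j<k$, either $V_k\subseteq W_j$ or $V_k\cap W_j=\emptyset$;*
- *(T3) the subgroupoid generated by the $S_k$ is dense in $H_0$.*

*Proof.* Let $O_1,O_2,\dots$ be a basis of nonempty open bisections of $H_0$. Suppose $S_1,\dots,S_{k-1}$ have been chosen, and let $R\supseteq X$ be the subgroupoid they generate. If $R$ meets $O_k$, put $S_k=\emptyset$.

Otherwise, start with $S=O_k$. For $j=1,\dots,k-1$ in this order, do the following:

- if $s(S)$ meets $V_j$, replace $S$ by $SS_j^{-1}$;
- then, if $r(S)$ meets $V_j$, replace $S$ by $S_jS$.

Each replacement leaves a nonempty open bisection inside $RO_kR$. It moves one of $s(S)$, $r(S)$ into $W_j$ and can only shrink the other. By (T1) and induction, after step $j$ both $s(S)$ and $r(S)$ miss $V_1\cup\dots\cup V_j$.

Since $O_k\cap R=\emptyset$, the final $S$ misses $R$, so it contains no unit. As $H$ is effective, some arrow of $S$ has distinct source and range. Shrink $S$ around that arrow so that $s(S)\cap r(S)=\emptyset$. Next, for each $j<k$ in turn, restrict $S$ to $s(S)\cap W_j$ if that set is nonempty. Finally, choose a nonempty $S_k\in\mathcal B$ inside $S$.

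Conditions (T1) and (T2) are preserved. The subgroupoid generated by $R$ and $S_k$ meets $O_k$, which gives (T3). ∎

**Proposition 4.2.** *Every second countable subgroupoid $H_0\subseteq H$ has a lift.*

*Proof.* Apply Lemma 4.1 to the bisections of the form $p(\Omega(m))$ contained in $H_0$. Write $S_k=p(\Omega(m_k))$, with $m_k=0$ if $S_k$ is empty. Let $G$ be the subgroupoid generated by the $\Omega(m_k)$. By (T3), $p(G)$ is dense in $H_0$. We show that $G$ has trivial isotropy.

Call the elements of $\Omega(m_k)\cup\Omega(m_k)^{-1}$ *letters of index $k$*. If $G$ has a non-unit isotropy arrow, take a shortest product of letters $\gamma_l\cdots\gamma_1$ that is such an arrow. Then $l\geq2$, because $V_k\cap W_k=\emptyset$. Cyclic permutations of the product are conjugates of it. So by minimality, no two cyclically adjacent letters are mutually inverse.

Let $k$ be the least index that occurs. The closed path passes through some $x\in V_k$. By (T1), the only letter of index at least $k$ with source $x$ is $[m_k,x]$. So the path leaves $x$ along $[m_k,x]$ and enters $x$ along $[m_k,x]^{-1}$. This is a contradiction. ∎

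## 5. Conjugacy of lifts

For a unitary $u\in1+D$, the automorphism $\operatorname{Ad}u$ fixes $A$ pointwise. It induces an automorphism $[n,x]\mapsto[unu^*,x]$ of $\mathcal G$ that preserves $p$. We write $uGu^*$ for the image of $G$.

**Lemma 5.1.** *Let $m\in\mathcal N$ have domain $V$ and range $W$. There is a \*-homomorphism $\tau_m:D_W\to D_V$ with $dm=m\,\tau_m(d)$ for all $d\in D_W$.*

*Proof.* Let $m=w|m|$ be the polar decomposition in $B^{**}$, and put $\tau_m(d)=w^*dw$. This is a \*-homomorphism, because $ww^*$ acts as a unit on $D_W$.

The elements $d=|m^*|\,c\,|m^*|$ with $c\in D$ are dense in $D_W$, and for them $\tau_m(d)=m^*cm$. By (F1), $m^*cm$ commutes with $C_0(V)$. An approximate unit of $C_0(V)$ acts as a two-sided approximate unit on $m^*cm$. So $m^*cm$ commutes with all of $A$ and lies in $D_V$. Thus $\tau_m(D_W)\subseteq D_V$. Finally, $dm=w\tau_m(d)|m|=m\tau_m(d)$. ∎

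**Proposition 5.2.** *Let $G,G'$ be lifts of a second countable subgroupoid $H_0\subseteq H$, and let $\varepsilon>0$. There is a unitary $u\in1+D$ with $\|u-1\|<\varepsilon$ and $u\widehat Gu^*=\widehat{G'}$.*

*Proof.* The open set $p(G)\cap p(G')\cap H_0$ is dense in $H_0$. So Lemma 4.1 applies to the bisections of $H_0$ of the form $p(\Omega(m))=p(\Omega(m'))$, with $m\in\mathcal N(G)$ and $m'\in\mathcal N(G')$. It gives $S_k,V_k,W_k$ and corresponding normalizers $m_k,m_k'$.

Let $G_0\subseteq G$ be generated by the $\Omega(m_k)$, and let $G_0'\subseteq G'$ be generated by the $\Omega(m_k')$. By (T3) and Lemma 2.2(b),
$$\widehat{G_0}=\widehat G,\qquad\widehat{G_0'}=\widehat{G'}.\tag{1}$$

Starting with $u_0=1$, we construct unitaries $u_k=u_{k-1}v_k$ in $1+D$ such that:

- (i) $\|v_k-1\|<2^{-k}\varepsilon$;
- (ii) $v_k$ commutes with $m_1,\dots,m_{k-1}$;
- (iii) $[u_km_ku_k^*,x]=[m_k',x]$ for a dense set of $x\in V_k$.

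Given $u_{k-1}$, apply Lemma 3.2 on $V_k$ to the section
$$\kappa(x)=[m_k,x]^{-1}\,[u_{k-1}^*m_k'u_{k-1},x].$$
We obtain $h_k\in D_{V_k}$ with $\|h_k\|<2^{-k}\varepsilon$, such that $1+h_k$ is unitary and the germs of $(1+h_k)^*$ equal $\kappa$ on a dense subset of $V_k$. For $j=k-1,\dots,1$, define recursively
$$h_j=\tau_{m_j}\Big(\sum_{j<i\le k,\ V_i\subseteq W_j}h_i\Big)\in D_{V_j},\qquad\text{and put}\qquad v_k=1+\sum_{j=1}^kh_j.$$
The $h_j$ depend on the stage $k$.

The ideals $D_{V_j}$ are mutually orthogonal. By downward induction, each $1+h_j$ is unitary and $\|h_j\|\le\|h_k\|$. Hence $v_k$ is unitary and (i) holds.

We have $m_jh_i=0$ for $i\ne j$, and $h_im_j=0$ whenever $V_i\cap W_j=\emptyset$. For $j<k$, conditions (T1) and (T2) and Lemma 5.1 therefore give
$$v_km_j=m_j+\sum_{j<i\le k,\ V_i\subseteq W_j}h_im_j=m_j+m_jh_j=m_jv_k.$$
This is (ii). By (T1) we also have $v_km_kv_k^*=m_k(1+h_k)^*$. With the choice of $h_k$, this gives (iii).

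By (i), $u_k$ converges to a unitary $u\in 1+D$ with $\|u-1\|<\varepsilon$. By (ii), $um_ku^*=u_km_ku_k^*$. By (iii), each of the open bisections $\Omega(um_ku^*)$ and $\Omega(m_k')$ lies in the closure of the other.

Since $\widehat{G'}$ and $u\widehat Gu^*$ are subgroupoids, it follows that $uG_0u^*\subseteq\widehat{G'}$ and $G_0'\subseteq u\widehat Gu^*$. Taking interiors of closures and using (1), we get $u\widehat Gu^*=\widehat{G'}$. ∎

## 6. Proofs of the main results

**Proof of Theorem B.** We begin with (b), which needs only $A$ to be separable. Let $N$ be smooth and generating. By Lemmas 2.1 and 2.3, $G_N$ is a lift of $H$. Put
$$\widehat N=\mathcal N(\widehat{G_N}).$$
It contains $N$, it is smooth by Lemmas 2.1 and 2.2(a), and it is dense in $\mathcal N$ by Proposition 3.3. If $N'\supseteq N$ is a smooth \*-semigroup, then $G_{N'}\subseteq\widehat{G_N}$ by Lemma 2.2(b). Hence $N'\subseteq\widehat N$.

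For (a), it suffices to find a lift $G$ of $H$. Indeed, $\mathcal N(\widehat G)$ is then smooth and dense in $\mathcal N$, hence generating.

Suppose $B$ is separable, and take a countable dense \*-subsemigroup $M\subseteq\mathcal N$. Then $H_0=p(G_M)$ is second countable, and it is dense in $H$ by Lemma 2.3. So $H_0$ and $H$ have the same lifts. Proposition 4.2 now gives (a). Proposition 5.2, applied to $G_N$ and $G_{N'}$, gives (c).

It remains to prove (a) in the three additional cases. In each, there are normalizers $(n_\xi)_{\xi<\omega_1}$ such that $\bigcup_\xi p(\Omega(n_\xi))$ is dense in $H$:

- If $B$ is commutative, then $H=X$.
- If $B$ has density at most $\aleph_1$, apply Lemma 2.3 to a dense \*-subsemigroup of $\mathcal N$ of size at most $\aleph_1$.
- Under the continuum hypothesis, $X$ has at most $2^{\aleph_0}=\aleph_1$ homeomorphisms between open subsets.

For $\alpha\le\omega_1$, let $H_\alpha$ be the subgroupoid generated by the $p(\Omega(n_\xi))$ with $\xi<\alpha$. It is second countable when $\alpha<\omega_1$. We construct increasing lifts $G_\alpha$ of $H_\alpha$, starting with $X$. At limit ordinals we take unions, which preserves the condition $G\cap K\subseteq\overline X$.

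Given $G_\alpha$, choose a lift $G'$ of $H_{\alpha+1}$ by Proposition 4.2. Then $G''=G'\cap p^{-1}(H_\alpha)$ is a lift of $H_\alpha$. Proposition 5.2 gives $u$ with $u\widehat{G''}u^*=\widehat{G_\alpha}$. So $G_{\alpha+1}=u\widehat{G'}u^*$ is a lift of $H_{\alpha+1}$ that contains $G_\alpha$. Finally, $G_{\omega_1}$ is a lift of $H$. ∎

The next statement needs no countability assumption.

**Proposition 6.1.** *An inclusion has a model if and only if it is regular and smooth and $A$ detects ideals in $B$. In that case, $(G_N,\mathcal L_N)$ is a model for every smooth generating \*-semigroup $N\supseteq A$.*

*Proof.* If $G$ is topologically free, then $(C_0(G^{(0)}),C^*(G,\mathcal L))$ is regular and smooth [EP, 17.8]. Both properties pass to the essential quotient [EP, 12.9]. Detection of ideals follows from the maximality of $J$ in (F4).

Conversely, let $N$ be smooth and generating. Replacing it by $\mathcal N(G_N)$ if necessary, we may assume $A\subseteq N$. By Lemma 2.1, $G_N$ is topologically free. Let $\Phi$ be the surjection in (F3), and let $J$ be the ideal in (F4). Then $\ker\Phi\subseteq J$.

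If $j\in J$ and $\Phi(j)=a\in A$, then $j-a\in\ker\Phi\subseteq J$, so $a\in J\cap A=0$. Thus $\Phi(J)\cap A=0$, and detection of ideals gives $\Phi(J)=0$. So $\ker\Phi=J$. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is [EP, 18.8].

(2)⇒(1). A light inclusion is topologically free and $A$ detects ideals. By Theorem B there is a smooth \*-semigroup $\widehat N\supseteq A$ that is dense in $\mathcal N$. Let $M$ be the \*-semigroup generated by $A$ and a countable dense subset of $\widehat N$. Then $G_M$ is covered by countably many open bisections, so it is second countable. Apply Proposition 6.1 to $M$.

(2)⇒(3). This step does not use separability. For $x\in F$, the state $\psi_x|_D$ is a character, as in the first paragraph of the proof of Lemma 3.1. By lightness these characters separate the elements of $D$, so $D=C_0(Y)$ is abelian.

Let $\pi:Y\to X$ be the proper surjection dual to $A\subseteq D$. Its fibres over $F$ are singletons, and their union is dense in $Y$. Given a nonempty open $O\subseteq Y$, the open set $U=X\setminus\pi(Y\setminus O)$ is therefore nonempty, and $C_0(U)\subseteq A\cap C_0(O)$. So $A$ detects ideals in $D$. Also $D$ detects ideals in $B$, because $A$ does.

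(3)⇒(2). Clearly $A$ detects ideals in $B$, so we must show that $F$ is dense. Write $D=C_0(Y)$ and $\pi:Y\to X$ as above.

Let $d\in D$ and $\varepsilon>0$, and let $U\subseteq X$ be nonempty and open. Choose a nonempty open $O\subseteq\pi^{-1}(U)$ with $\operatorname{diam}d(O)<\varepsilon$, and a nonzero $a\in A\cap C_0(O)$. All fibres over the open set $\{a\ne0\}\subseteq U$ lie in $O$. Thus
$$\{x:\operatorname{diam}d(\pi^{-1}(x))<\varepsilon\}$$
has dense interior. Since $D$ is separable, $\pi^{-1}(x)$ is a singleton for a comeagre set of $x$.

Let $(n_i)$ be a dense sequence in $\mathcal N$. Take $x$ with $\pi^{-1}(x)=\{y\}$, lying outside all the nowhere dense sets $\operatorname{Fix}n_i\setminus\operatorname{int}\operatorname{Fix}n_i$. Let $\psi$ extend $\varphi_x$. Then $\psi|_D$ is evaluation at $y$.

If $x\notin\operatorname{Fix}n_i$, then $\psi(n_i)=0$. Otherwise $n_ia\in D$ for some $a\in A$ with $a(x)=1$, and $\psi(n_i)=(n_ia)(y)$. So $\psi$ is unique. Hence $F$ is comeagre, and so dense. ∎

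**Proof of Corollary C.** By Proposition 6.1, $(G_{\widehat N},\mathcal L_{\widehat N})$ is a model, so it determines the inclusion. An isomorphism of inclusions carries maximal smooth generating \*-semigroups to maximal ones, and it induces an isomorphism of their twisted Weyl groupoids. By Theorem B(c), any two such semigroups in one inclusion are related by an automorphism $\operatorname{Ad}u$. ∎

## 7. Counterexamples

The examples are suggested by work on functions that are locally constant on a dense set, such as [HK].

Let $(A_0,B_0)$ be a unital inclusion with $A_0=C(X_0)$. Let $I$ be an uncountable set, and let $Q\subseteq\prod_IB_0$ be a unital C\*-subalgebra. Using $c_0$-sums, put
$$A=\mathbb C1+\bigoplus_IA_0,\qquad B=Q+\bigoplus_IB_0.$$
The spectrum of $A$ is the one-point compactification of $I\times X_0$. The states extending $\varphi_{(i,x)}$ are exactly the maps $b\mapsto\psi(b_i)$, where $\psi$ extends $\varphi_x$ to $B_0$. This has two consequences:

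- an element $b\in B$ is smooth if and only if every coordinate $b_i$ is smooth;
- if $(A_0,B_0)$ is light and $(A,B)$ is regular, then $(A,B)$ is light.

Note also that each element of $\bigoplus_IB_0$ has only countably many nonzero coordinates.

Let $Z=\{0,1\}^{\mathbb N}$, and embed $C[0,1]$ in $C(Z)$ by the binary expansion map $q:Z\to[0,1]$. The fibres of $q$ have two points over the dyadic rationals in $(0,1)$, and one point elsewhere. The singleton fibres have dense union, so this inclusion is light. An injective function on $Z$ is not smooth. A locally constant function on $Z$ is constant on all but finitely many fibres, so it is smooth.

**Proof of Theorem D(a).** Take
$$A_0=C[0,1],\quad B_0=C(Z),\quad I=C(Z,[0,1])\times\omega_1,\quad Q=\{(f\circ h)_{(h,\alpha)\in I}:f\in C[0,1]\}.$$
Then $B$ is commutative, and it is generated by $A$ and the self-adjoint element $(h)_{(h,\alpha)}$. It is spanned by its unitaries, which are normalizers. So the inclusion is regular and light.

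We claim that for every non-constant $f\in C[0,1]$ there is $h\in C(Z,[0,1])$ such that $f\circ h$ is injective.

Suppose $f$ is non-constant on a closed interval, and choose $a<b$ in it with $f(a)\ne f(b)$. Move $a$ to the right and $b$ to the left for as long as $f$ remains constant. For all small $\delta>0$, the function $f$ is then non-constant on both $[a,a+\delta]$ and $[b-\delta,b]$, and these two intervals have disjoint images. Iterating gives a binary tree of nested closed intervals, of length at most $2^{-k}$ at level $k$, in which siblings have disjoint images. Let $h(\xi)$ be the point determined by the branch $\xi$. This proves the claim.

Now let $b\in B$ have $Q$-part given by $f$. For each $h$, some coordinate $b_{(h,\alpha)}$ equals $f\circ h$. If $b$ is smooth, the claim forces $f$ to be constant. So all smooth elements lie in $\mathbb C1+\bigoplus_IB_0$, which is a proper closed subalgebra containing $A$. The inclusion is not smooth, and by Proposition 6.1 it has no model. ∎

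**Proof of Theorem D(b).** Fix a continuous injection $z:Z\to\mathbb T$. Fix $\lambda,\mu\in\mathbb T$ such that the numbers $\lambda_\gamma=\lambda^j\mu^k$, for $\gamma=(j,k)\in\mathbb Z^2$, are distinct. Let $t$ be the coordinate function of $\mathbb T$. Form the iterated crossed product
$$B_0=(C(Z\times\mathbb T)\rtimes\mathbb Z)\rtimes\mathbb Z,$$
with implementing unitaries $v$ and then $u$, in which $C(Z)$ is central and
$$vtv^*=\mu t,\qquad utu^*=\lambda t,\qquad uvu^*=zv.$$
Put $w_\gamma=u^jv^k$. Let $E:B_0\to C(Z\times\mathbb T)$ be the canonical faithful expectation. Take
$$A_0=C([0,1]\times\mathbb T),\qquad Q_0=C^*(C(Z),u,v),\qquad I=\omega_1,$$
and let $Q$ consist of the constant families with value in $Q_0$. Then $B$ has density $\aleph_1$.

Let $\psi$ be a state of $B_0$ that extends a point evaluation of $A_0$. Then $\psi(tb)=\psi(t)\psi(b)=\psi(bt)$. Since $w_\gamma t=\lambda_\gamma tw_\gamma$, the state $\psi$ vanishes on $C(Z\times\mathbb T)w_\gamma$ for $\gamma\neq0$. So the extensions of a point evaluation are exactly the states $\nu\circ E$, where $\nu$ is a probability measure on the corresponding fibre of $q\times\mathrm{id}$.

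It follows that $z$ is not smooth. It also follows that the unitary normalizers $ft^lw_\gamma$, with $f:Z\to\mathbb T$ locally constant, are smooth. They have dense span in $B_0$, and $(A_0,B_0)$ is light because $E$ is faithful.

These unitaries, placed in single coordinates, are smooth normalizers of $A$. So are the constant families with value $fw_\gamma$. Together they have dense span in $B$. In particular, $(A,B)$ is regular and light.

*Claim: every unitary $y\in Q_0$ that normalizes $A_0$ lies in $C(Z)w_\gamma$ for some $\gamma$.*

Put $a=yty^*t^*\in A_0$ and $y_\gamma=E(yw_\gamma^*)\in C(Z)$. From $yt=aty$ we get
$$(a-\lambda_\gamma)y_\gamma=0\quad\text{for all }\gamma.$$
At each $\xi\in Z$ some $y_\gamma$ is nonzero. Otherwise $E(yb)(\xi)=0$ for all $b\in Q_0$, which fails for $b=y^*$. So $a$ has countable range. As $[0,1]\times\mathbb T$ is connected, $a$ is constant. The $\lambda_\gamma$ are distinct, so only one Fourier coefficient $y_\gamma$ is nonzero. This proves the claim.

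Suppose $N$ is a smooth generating \*-semigroup for $(A,B)$. Let $\rho:B\to Q_0$ be the quotient map, so that $\rho(A)=\mathbb C1$. For $n\in N$, the element $\rho(n)$ equals some coordinate of $n$, so it is a smooth normalizer of $A_0$. Both $\rho(n^*n)$ and $\rho(nn^*)$ are scalars. By the claim, $\rho(n)=fw_\gamma$ for some $\gamma$ and some $f\in C(Z)$ of constant modulus.

The set $\rho(N)$ has dense span in $Q_0$, so it contains nonzero elements $fu$ and $gv$ of this form. It therefore contains
$$(fu)(gv)(fu)^*(gv)^*=|f|^2|g|^2z.$$
This is a nonzero scalar multiple of $z$, which is not smooth. The contradiction shows that $(A,B)$ is not smooth, so it has no model. ∎

**The questions of Exel and Pitts.** Suppose first that $B$ is separable. Under the hypothesis of Question 28.3, countably many smooth normalizers have dense span. So $F$ is dense by Baire's theorem, and Theorem B gives smoothness. Under the hypothesis of Question 28.4 the inclusion is pseudo-Cartan by definition, and under that of Question 28.5 it is pseudo-Cartan by [P2]. Theorems A and B then give smoothness.

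In general, Theorem D(b) answers Question 28.3 negatively. The inclusion in Theorem D(a) is commutative, pseudo-Cartan, and spanned by normalizing unitaries, so it answers Questions 28.4 and 28.5 negatively.

I do not know whether Theorem B(a) holds for separable $A$ and arbitrary $B$ without the continuum hypothesis.

## References

Numbers in citations of [EP] refer to the arXiv version with Sections 1–29.

[BCLM] T. Bice, L. O. Clark, Y.-F. Lin, K. McCormick, *Cartan semigroups and twisted groupoid C\*-algebras*, arXiv:2407.05024.

[EP] R. Exel, D. R. Pitts, *Characterizing groupoid C\*-algebras of non-Hausdorff étale groupoids*, Lecture Notes in Math. 2306, Springer, 2022; arXiv:1901.09683.

[HK] J. Hart, K. Kunen, *Locally constant functions*, Fund. Math. 150 (1996).

[Ku] A. Kumjian, *On C\*-diagonals*, Canad. J. Math. 38 (1986), 969–1008.

[KM1] B. K. Kwaśniewski, R. Meyer, *Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness*, Doc. Math. 26 (2021), 271–335.

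[KM2] B. K. Kwaśniewski, R. Meyer, *Noncommutative Cartan C\*-subalgebras*, arXiv:1908.07217.

[P1] D. R. Pitts, *Structure for regular inclusions. II: Cartan envelopes, pseudo-expectations and twists*, J. Funct. Anal. 281 (2021), 108993.

[P2] D. R. Pitts, *Pseudo-Cartan inclusions*, arXiv:2502.01975.

[Ra] A. I. Raad, *A generalization of Renault's theorem for Cartan subalgebras*, Proc. Amer. Math. Soc. 150 (2022).

[Re] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.

[SWW] D. Sullivan, B. Weiss, J. D. M. Wright, *Generic dynamics and monotone complete C\*-algebras*, Trans. Amer. Math. Soc. 295 (1986), 795–809.

[T] J. Taylor, *Essential Cartan subalgebras of C\*-algebras*, arXiv:2206.09634.
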